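\documentclass[11pt,a4paper]{article}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{corray}{Corollary \ref{cor:ray}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathsf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\noindent{\Large\bfseries Geometric filling curves in odd dimensions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
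\end{center}

\noindent{\bf Abstract.}
An $\eps$-dense closed geodesic in a closed hyperbolic $n$-manifold has length at least a constant times $\eps^{1-n}$. The construction of Basmajian, Parlier and Souto matches this up to a factor $\log(1/\eps)$. We show that when $n\geq 3$ is odd this factor is never optimal: on every such manifold it can be replaced by $(\log(1/\eps))^{2/3}$.

\section{Introduction}

The closed geodesics of a closed hyperbolic manifold $M$ form a dense subset, and one can ask how efficiently a single one can fill $M$. Call a curve \emph{$\eps$-dense} if it passes within distance $\eps$ of every point. Basmajian, Parlier and Souto \cite{BPS} proved that a closed hyperbolic surface has an $\eps$-dense closed geodesic of length $O(\eps^{-1}\log(1/\eps))$, and Doan \cite{Doan} extended this to surfaces with cusps. Area gives a lower bound of order $\eps^{-1}$, and the problem raised in \cite{BPS} is to understand the logarithm that separates the two bounds.

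The same gap appears in every dimension $n$. Volume gives a lower bound of order $\eps^{1-n}$, and the strategy of \cite{BPS} gives an upper bound of order $\eps^{1-n}\log(1/\eps)$. There are two reasons to suspect that the logarithm is real. A geodesic needs about $2\log(1/\eps)$ units of length to come within $\eps$ of a prescribed segment and leave again. And a geodesic that follows no plan is expected to pay the same factor, as in the coupon collector problem (see \cite{JT} for cover times in dynamics). Our main result is that in odd dimensions the logarithm can always be beaten, by a definite power.

\begin{theorem}\label{thm:main}
Let $M$ be a closed hyperbolic manifold of odd dimension $n\geq 3$. There is a constant $C_M$ such that, for every $0<\eps\leq\frac12$, some $\eps$-dense closed geodesic $\gamma_\eps$ of $M$ satisfies
$$
\ell(\gamma_\eps)\leq C_M\,\frac{1}{\eps^{\,n-1}}\left(\log\frac1\eps\right)^{2/3}.
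$$
\end{theorem}

This applies in particular to all closed hyperbolic $3$-manifolds. No arithmeticity or other special structure is assumed, and the exponent does not depend on $M$. One geodesic can also achieve this rate at all scales at once.

\begin{corollary}\label{cor:ray}
For $M$ as above, there are a constant $C_M$ and a geodesic ray whose initial arc of length $L$ is $\eps(L)$-dense for every $L\geq2$, where
$$
\eps(L)=C_M\left(\frac{(\log L)^{2/3}}{L}\right)^{1/(n-1)}.
$$
\end{corollary}

As in \cite{BPS}, we first find a dense family of segments and then join them into a closed geodesic. Since each segment costs $\log(1/\eps)$ anyway, we want segments that are useful along much more than a bounded part of their length. In odd dimensions there are families of geodesics that spread apart in half of the normal directions and converge in the other half, like the vertical lines of Sol geometry. They sweep out long \emph{tubes} whose cross-section changes shape but keeps its volume. The number of segments needed to $\eps$-fill a tube depends on its cross-section and not on its length.

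The main tool is Theorem \ref{thm:merge}. It says that any two tubes of the same size can be covered by tubes about seven times as long, whose total cross-section is essentially that of \emph{one} of the two. We cut both tubes into thin slabs and pair the slabs so that each pair lies in a single new tube. This is possible because the geodesics of a slab can slide along the slab without changing the region they cover. Iterating, we cover $M$ by tubes of length $O(T)$ and total cross-section $O(T^{-1/3})$.

Several ingredients come from elsewhere. Connecting frames by exponential mixing and then solving a matching problem is a scheme used by Kahn and Markovic \cite{KM}. Averaging over directions of projection goes back to Kaufman \cite{Kaufman}. Cutting a family of lines into small pieces and moving them without changing their shadows is in the spirit of Falconer's constructions \cite{Falconer}. The lattice in Lemma \ref{lem:sample} is a classical device for meeting all axis-parallel boxes of a given volume (see \cite{SS}). In the related study of projections of invariant measures, dimension two \cite{LL} is known to behave differently from higher dimensions \cite{JJL}.

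Theorem \ref{thm:main} does not close the gap with the volume bound, and we do not claim that $2/3$ is the right exponent. Nor does it settle the question of \cite{BPS} for surfaces. Remark \ref{rem:even} explains why the method needs $n$ to be odd.

\section{Tubes in $\Hyp^n$ and in closed manifolds}

Throughout, $n=d+1$ and $d=2p$ with $p\geq1$. Passing to a double cover, we may assume that $M=\Gamma\backslash\Hyp^n$ with $\Gamma$ a cocompact lattice in $G=\mathrm{SO}_0(n,1)$. Implicit constants depend only on $M$.

We use the projective model. Give $\R e_+\oplus\R^d\oplus\R e_-$ the quadratic form whose value on $X_+e_++Y+X_-e_-$ is $|Y|^2-X_+X_-$. Then $\Hyp^n$ is the set of negative lines, and its geodesics are cut out by $2$-planes. For $t\in\R$ and $|Y|<1$, let
$$
[t,Y]\in\Hyp^n \quad\text{be the line spanned by}\quad e^te_++Y+e^{-t}e_-.
$$
The curve $t\mapsto[t,0]$ is a unit speed geodesic. On the region $|Y|\leq\frac12$ the hyperbolic metric is bi-Lipschitz to $dt^2+|dY|^2$.

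We need the following elements of $G$. The translation $a_t$ multiplies $e_\pm$ by $e^{\pm t}$ and fixes $\R^d$. A rotation $m\in\mathrm{SO}(d)$ acts on $\R^d$ and fixes $e_\pm$. For $\xi\in\R^d$, the unipotent element $u^\pm(\xi)$ fixes $e_\mp$ and acts by
$$
e_\pm\mapsto e_\pm+\xi+|\xi|^2e_\mp,\qquad Y\mapsto Y+2\langle\xi,Y\rangle e_\mp .
$$
One has $a_tu^\pm(\xi)a_{-t}=u^\pm(e^{\mp t}\xi)$. Put
$$
h(\xi,m,t,\zeta)=u^+(\xi)\,m\,a_t\,u^-(-\zeta).
$$
The map $h$ is a diffeomorphism onto an open subset of $G$ containing the identity (the Bruhat decomposition). Given $g,g'\in G$, we say that $\gamma\in\Gamma$ has \emph{parameters} $(\xi,m,t,\zeta)$ if $g^{-1}\gamma g'=h(\xi,m,t,\zeta)$. Replacing $g$ and $g'$ by $g\,u^+(\xi_0)a_\sigma$ and $g'u^-(\zeta_0)a_{-\sigma'}$ changes the parameters to
\begin{equation}\label{eq:zoom}
\big(e^{\sigma}(\xi-\xi_0),\ m,\ t-\sigma-\sigma',\ e^{\sigma'}(\zeta-\zeta_0)\big).
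\end{equation}

The first two lemmas are standard. They say that the parameters of the elements of $\Gamma$ are well distributed.

\begin{lemma}\label{lem:connect}
There is $A\geq1$, depending only on $M$, with the following property. Let $g,g'\in G$, $\xi_0,\zeta_0\in\R^d$, $r>0$ and $0<\kappa\leq\frac12$, and let $\tau\geq2\log(1/r)+A\log(1/\kappa)$. Then some $\gamma\in\Gamma$ has parameters with
$$
|\xi-\xi_0|\leq r,\qquad|\zeta-\zeta_0|\leq r,\qquad\|m-\mathrm{Id}\|\leq\kappa,\qquad|t-\tau|\leq\kappa.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:zoom} with $\sigma=\sigma'=\log(1/r)$, we may assume that $r=1$ and $\xi_0=\zeta_0=0$. The frame flow is exponentially mixing (see \cite{Moore} and \cite[Corollary 3.5]{KlM}). That is, there are $c>0$ and $l\geq1$ such that, for smooth functions on $\Gamma\backslash G$ with its Haar probability measure and for $\tau\geq0$,
$$
\int\varphi(x)\psi(xa_\tau)\,dx=\int\varphi\int\psi+O\big(e^{-c\tau}\|\varphi\|_{C^l}\|\psi\|_{C^l}\big).
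$$
Let $\kappa'$ be a small constant multiple of $\kappa$. Take bump functions of integral $1$ supported in the $\kappa'$-balls around $\Gamma g$ and $\Gamma g'$. Their norms are at most $\kappa^{-O(1)}$, so the left side is positive if $A$ is large. Hence $g^{-1}\gamma g'=k\,a_\tau k'$ for some $\gamma\in\Gamma$ and some $k,k'$ within $O(\kappa')$ of the identity.

Write $k=h(\xi_1,m_1,t_1,\zeta_1)$ and $u^-(-e^{-\tau}\zeta_1)k'=h(\xi_2,m_2,t_2,\zeta_2)$. All these parameters are within $O(\kappa')$ of those of the identity, and
$$
k\,a_\tau k'=h\big(\xi_1+e^{-\tau-t_1}m_1\xi_2,\ m_1m_2,\ \tau+t_1+t_2,\ \zeta_2\big).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:count}
For any $g,g',\xi_0,\zeta_0,\tau$ and $r,r'>0$, the number of $\gamma\in\Gamma$ that have parameters with $|\xi-\xi_0|\leq r$, $|\zeta-\zeta_0|\leq r'$ and $|t-\tau|\leq1$ is $O\big(1+(rr'e^\tau)^d\big)$.
\end{lemma}

\begin{proof}
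Covering the ball of radius $r$ by balls of radius $1/(r'e^\tau)$, we may assume that $rr'e^\tau=1$. By \eqref{eq:zoom} with $\sigma=\log(1/r)$ and $\sigma'=\log(1/r')$, there are then $g_1,g_2\in G$ such that all the elements $g_1^{-1}\gamma g_2$ lie in a fixed compact set. Since $\Gamma$ is discrete and cocompact, their number is bounded independently of $g_1$ and $g_2$.
\end{proof}

We now define tubes. Split $\R^d=V\oplus W$ with $V=\R^p\times0$ and $W=0\times\R^p$, and write vectors as pairs $(v,w)$. A matrix $E\in\mathrm{GL}_d(\R)$ is \emph{$\eta$-close} if $|Ez-z|\leq\eta|z|$ for all $z\in V\cup W$. From now on $\eta>0$ is smaller than a suitable constant depending only on $M$, and $0<\delta\leq\eta/3$. The \emph{$(\eta,\delta)$-tube} with \emph{frame} $g\in G$ and $\eta$-close \emph{matrix} $E$ is the set
$$
\Big\{\,g\big[t,E(e^tv,e^{-t}w)\big]\ :\ |v|_\infty\leq\delta,\ \ |w|_\infty\leq\delta,\ \ e^{|t|}\leq\eta/\delta\,\Big\}.
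$$
Its image in $M$ is an \emph{$(\eta,\delta)$-tube in $M$}. Note that $|E(e^tv,e^{-t}w)|=O(\eta)$ on the whole tube. For fixed $(v,w)$ the point moves along a geodesic, the one cut out by the span of $g(e_++E(v,0))$ and $g(e_-+E(0,w))$. The tube has length about $2\log(\eta/\delta)$, and at every time its cross-section has volume comparable to $\delta^d$.

The next lemma shows that a thin slab of a tube lies in a much longer tube. The point is that the axis of the new tube may be displaced in the $W$ direction by $\delta^3$, which is far more than the thickness $\delta^{13}$ of the slab.

\begin{lemma}\label{lem:slab}
Let $E$ and $F$ be $2\eta$-close matrices that agree on $W$. Let $\xi=E(x,y)$ with $|x|_\infty\leq3\delta$ and $|y|_\infty\leq\delta^3$, and let $|\sigma-6\log(1/\delta)|\leq\eta$. If
$$
|v-x|_\infty\leq(1+\eta)\delta^{13},\qquad|w|_\infty\leq\delta,\qquad e^{|t|}\leq\eta/\delta,
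$$
then
$$
\big[t,E(e^tv,e^{-t}w)\big]=u^+(\xi)\,a_\sigma\big[t',F(e^{t'}v',e^{-t'}w')\big]
$$
for some $v',w',t'$ with $|v'|_\infty,|w'|_\infty\leq(1+O(\eta))\delta^7$ and $e^{|t'|}\leq(1+O(\eta))\eta\delta^{-7}$.

The same holds with the roles of $V$ and $W$, and of $v$ and $w$, exchanged, if $u^+(\xi)a_\sigma$ is replaced by $u^-(\zeta)a_{-\sigma}$ with $\zeta=E(y,x)$.
\end{lemma}

\begin{proof}
Put $Y=E(e^tv,e^{-t}w)$. The element $u^+(-\xi)$ sends $e^te_++Y+e^{-t}e_-$ to
$$
e^te_++(Y-e^t\xi)+(1+\chi)e^{-t}e_-,\qquad\text{where }\chi=e^{2t}|\xi|^2-2e^t\langle\xi,Y\rangle .
$$
Both $e^t|\xi|$ and $|Y|$ are $O(\eta)$, so $\chi=O(\eta^2)$. Write $E(v-x,0)=F(v_1,w_1)$. Since $F^{-1}E=\mathrm{Id}+O(\eta)$, we have $|v_1|_\infty\leq(1+O(\eta))\delta^{13}$ and $|w_1|=O(\eta\delta^{13})$. As $E$ and $F$ agree on $W$,
$$
Y-e^t\xi=F\big(e^tv_1,\ e^{-t}w-e^ty+e^tw_1\big).
$$
Dividing the image vector by $(1+\chi)^{1/2}$ gives
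$$
u^+(-\xi)[t,Y]=\big[t_1,F(e^{t_1}v_1,e^{-t_1}w_2)\big],
$$
where
$$
t_1=t-\tfrac12\log(1+\chi),\qquad w_2=\frac{w-e^{2t}y+e^{2t}w_1}{1+\chi}.
$$
We have $e^{2t}|y|_\infty\leq\eta^2\delta$, so $|w_2|_\infty\leq(1+O(\eta))\delta$. Now take $t'=t_1-\sigma$, $v'=e^\sigma v_1$ and $w'=e^{-\sigma}w_2$. The second statement follows by exchanging $e_+$ with $e_-$ and $V$ with $W$.
\end{proof}

To merge two tubes we must pair almost all the slabs of one with almost all the slabs of the other. Mixing does not locate elements of $\Gamma$ at the scale of a slab. We will make up for this by tilting both tubes slightly, at random.

The following notation is used in the rest of this section. Assume that $\delta\leq\eta^B$, where $B$ is a large constant depending only on $M$. Set
$$
\lambda=\delta^{13},\qquad\theta=\delta^2,\qquad L=2\lambda\left\lceil\frac{(1+\eta)\delta}{\lambda}\right\rceil,\qquad N=\Big(\frac{L}{2\lambda}\Big)^p=(1+O(\eta))\,\delta^{-6d}.
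$$
With $A$ as in Lemma \ref{lem:connect}, choose $s$ and $\rho$ such that $L/s$ and $\rho/s$ are integers and
$$
4\eta^{-A}\delta^6\leq s\leq8\eta^{-A}\delta^6,\qquad\tfrac12\delta^3\leq\rho\leq\delta^3 .
$$
Let $\cC$ be the partition of $[-L/2,L/2)^p\times[0,\rho)^p$ into half-open cubes of side $s$, called \emph{cells}. Each cell is the product of an \emph{$x$-part} and a \emph{$y$-part}. A \emph{small cube} is a set $\{v\in\R^p:|v-x|_\infty\leq(1+\eta)\lambda\}$ whose center satisfies $|x|_\infty\leq3\delta$.

\begin{lemma}\label{lem:match}
Suppose that for every index $i=(c,c')\in\cC\times\cC$ we are given points $z_i=(x_i,y_i)\in c$ and $z_i'=(x_i',y_i')\in c'$. Suppose that every ball of radius $r>0$ contains $z_i$ for at most
\begin{equation}\label{eq:spread}
O\big(\delta^{-d}(1+(r\delta^{-9})^d)\big)
\end{equation}
indices $i$, and likewise for $z_i'$.

Then there are $p\times p$ matrices $\Theta,\Theta'$ of norm at most $4p\theta$, and a set $I$ of at most $N$ indices, with the following property. The cube $[-L/2,L/2]^p$ is covered by the small cubes centered at the points $x_i-\Theta y_i$, $i\in I$, together with $O(\eta N)$ further small cubes. The same is true for the points $x_i'-\Theta'y_i'$, $i\in I$.
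\end{lemma}

\begin{proof}
We write $\err$ for any quantity that is $O(\eta^{-C}\delta\log(1/\delta))$, with $C$ depending only on $M$. Such a quantity is at most $\eta^2$ once $B$ is large.

\medskip\noindent\emph{A random graph.}
Let $\T=(\R/L\Z)^p$. Choose independently two matrices $\Theta,\Theta'$, whose entries are independent centered Gaussians of variance $\theta^2$, and two uniform points $b,b'\in\T$. Set
$$
\pi_i=x_i-\Theta y_i+b\in\T,\qquad\pi_i'=x_i'-\Theta'y_i'+b'\in\T .
$$
Let $\cA=(2\lambda\Z/L\Z)^p\subset\T$, which has $N$ points. Let $Q=[-\eta\lambda,\eta\lambda]^p$ and $\omega=\eta^p$, so that $\mathrm{vol}(Q)/L^p=\omega/N$.

Form a bipartite multigraph on two copies of $\cA$. The index $i$ is an edge from $a$ to $a'$ if $\pi_i\in a+Q$ and $\pi_i'\in a'+Q$. The points $\pi_i$ and $\pi_i'$ are independent and uniform, so every vertex has expected degree
$$
D=|\cC|^2\,\omega^2/N\ \geq\ \eta^{O(1)}\delta^{-4p}.
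$$
Here we used $|\cC|=(L\rho/s^2)^p$. We claim that every degree has variance at most $\err D^2$. By symmetry it suffices to consider a vertex $a$ of the first copy.

The point $\pi_i$ is independent of $\Theta$, and hence of $\pi_j-\pi_i$. The same holds for the primed points. So if $U$ is an independent uniform point of $Q$, then
$$
\Exp\big[\deg(a)^2\big]=\frac{\omega^2}{N}\sum_{i,j}q_{ij}\,q_{ij}',
$$
where
$$
q_{ij}=\Prob(\pi_j-\pi_i+U\in Q),\qquad q_{ij}'=\Prob(\pi_j'-\pi_i'+U\in\cA+Q).
$$
The claim will therefore follow if we show that, for each fixed $i$,
\begin{equation}\label{eq:goal}
\sum_jq_{ij}\,q_{ij}'\leq(1+\err)D.
\end{equation}

Let $\phi_r$ be the density of the centered Gaussian on $\R^p$ with covariance $r^2\,\mathrm{Id}$. The difference $\pi_j-\pi_i$ is the reduction modulo $L$ of $x_j-x_i$ plus a Gaussian with $r=\theta|y_j-y_i|$. We will use the following Riemann sum estimate. Tile $\R^p$ by a grid of cubes of side $l$. For each cube $k$, choose a point $u_k$ within $O(l)$ of it and a number $r_k$ with $|r_k/r-1|\leq\min\{O(l/r),\frac12\}$. Then
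\begin{equation}\label{eq:gauss}
l^p\sum_k\phi_{r_k}(u_k)\leq1+O\big(l/r+(l/r)^p\big).
\end{equation}
Indeed, by scaling we may take $r=1$. For $l\leq1$ the estimate follows from the mean value theorem, and for $l\geq1$ the sum is $O(1)$.

\medskip\noindent\emph{The factor $q'_{ij}$.}
If $|y_j'-y_i'|\geq s$, then the Gaussian in $\pi_j'-\pi_i'$ has $r\geq\theta s\geq\delta^8$. Applying \eqref{eq:gauss} with $l=2\lambda$ gives $q_{ij}'\leq(1+O(\delta^5))\,\omega$. Only $O((s/\rho)^p|\cC|)$ cells have their $y$-part within $s$ of $y_i'$, and for these we use $q_{ij}'\leq1$. Thus
\begin{equation}\label{eq:right}
\sum_{c'\in\cC}\ \max_{j\in\cC\times\{c'\}}q_{ij}'\leq(1+\err)\,\omega\,|\cC|.
\end{equation}

\medskip\noindent\emph{Far cells.}
Call a cell \emph{far} if the center of its $y$-part is at distance $R\geq\sqrt p\,s$ from $y_i$. The probability $q_{ij}$ is at most $\mathrm{vol}(Q)$ times the maximum on $2Q$ of the density of $\pi_j-\pi_i$. Fix a far $y$-part. The $x$-parts and their translates by $L\Z^p$ tile $\R^p$. So \eqref{eq:gauss}, with $l=s$ and $r=\theta R$, shows that the sum of $\max_{j\in\{c\}\times\cC}q_{ij}$ over the cells $c$ with this $y$-part is at most
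$$
\mathrm{vol}(Q)\,s^{-p}\left(1+O\Big(\frac{s}{\theta R}+\Big(\frac{s}{\theta R}\Big)^p\Big)\right).
$$
There are at most $(\rho/s)^p$ far $y$-parts. For $k=1$ and $k=p$, the sum of $R^{-k}$ over them is $O\big((\rho/s)^p\rho^{-k}\log(1/\delta)\big)$. Since $s/(\theta\rho)\leq16\eta^{-A}\delta$, we obtain
\begin{equation}\label{eq:far}
\sum_{c\text{ far}}\ \max_{j\in\{c\}\times\cC}q_{ij}\leq(1+\err)\,\mathrm{vol}(Q)\,\frac{\rho^p}{s^{2p}}=(1+\err)\,\frac{\omega}{N}\,|\cC|.
\end{equation}
Multiplying \eqref{eq:right} and \eqref{eq:far}, we see that the indices $j=(c,c')$ with $c$ far contribute at most $(1+\err)D$ to \eqref{eq:goal}.

\medskip\noindent\emph{The remaining indices.}
These satisfy $|y_j-y_i|=O(s)$, and we bound $q_{ij}q_{ij}'$ by $\Prob(\pi_j-\pi_i\in2Q)$. The event $\|\Theta\|>1$ has probability $O(e^{-1/\delta})$, and there are only $\delta^{-O(1)}$ indices, so it contributes $O(1)$ in total. Outside this event, $\pi_j-\pi_i\in2Q$ forces $x_j$ to be within $|y_j-y_i|+O(\lambda)$ of $x_i$ in $\T$.

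Group the indices with this property according to the least $r\in\{2^k\delta^{11}:k\geq0\}$ such that $|y_j-y_i|\leq r$. The points $z_j$ of one group lie in $O(1)$ balls of radius $O(r)$, so \eqref{eq:spread} bounds their number. For each of them the probability is $O((\lambda/\theta r)^p)=O((\delta^{11}/r)^p)$. This is trivial for $r=\delta^{11}$, and for larger $r$ it is the bound on the Gaussian density. Summing over the values $\delta^{11}\leq r=O(s)$ gives
$$
\sum_rO\big(\delta^{9p}r^{-p}+\delta^{-9p}r^p\big)=O\big(\delta^{-2p}+\delta^{-9p}s^p\big)\leq\eta^{-O(1)}\delta^{-3p}\leq\err D.
$$
This proves \eqref{eq:goal} and the claim.

\medskip\noindent\emph{The matching.}
By the claim, $\Exp|\deg(a)-D|\leq\eta D$ for each of the $2N$ vertices. Also $\Exp\|\Theta\|^2\leq p^2\theta^2$, and likewise for $\Theta'$. By Markov's inequality there is an outcome with
$$
\|\Theta\|,\|\Theta'\|\leq4p\theta\qquad\text{and}\qquad\sum_a|\deg(a)-D|\leq8\eta DN .
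$$
Fix it. The graph has at least $(1-8\eta)DN$ edges. After deleting at most $8\eta DN$ of them, all degrees are at most $D+1$. By K\"onig's edge colouring theorem, the remaining edges split into at most $D+1$ matchings. Since $D\geq1/\eta$, one of these has $(1-O(\eta))N$ edges. Call it $I$.

The cubes $a-b+[-\lambda,\lambda]^p$, $a\in\cA$, tile $\T$. Lift this tiling to $\R^p$ and consider the tiles that meet $[-L/2,L/2]^p$. Only $O(\delta^3N)$ of them have their center within $\delta^4$ of the boundary, and only $O(\eta N)$ of the others come from unmatched vertices. Each of these tiles lies in the concentric small cube.

Any other tile comes from a vertex matched by some $i\in I$. Then $x_i-\Theta y_i$ is congruent modulo $L$ to a point at sup-distance at most $\eta\lambda$ from the center of the tile. It is equal to that point, because $|x_i|_\infty\leq L/2$ and $|\Theta y_i|=O(\delta^5)$. So the tile lies in the small cube centered at $x_i-\Theta y_i$. The primed points are treated in the same way.
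\end{proof}

We can now merge two tubes. In the statement, the new tubes have total cross-section about $\delta^{-6d}(\delta^7)^d=\delta^d$, whereas the two old ones have $2\delta^d$.

\begin{theorem}\label{thm:merge}
There are constants $K,B\geq1$ and $\eta_*>0$, depending only on $M$, such that the following holds for $\eta\leq\eta_*$ and $\delta\leq\eta^B$. The union of any two $(\eta,\delta)$-tubes in $M$ is covered by at most $(1+K\eta)\,\delta^{-6d}$ tubes in $M$, each an $(\eta',\delta')$-tube with
$$
\eta'=(1+K\eta)^2\eta,\qquad\delta'=(1+K\eta)\,\delta^7 .
$$
\end{theorem}

\begin{proof}
Let the tubes $S_1$ and $S_2$ have frames $g_1,g_2$ and matrices $E_1,E_2$. Parameters of elements of $\Gamma$ are taken with respect to $g_1$ and $g_2$. Put $\tau=12\log(1/\delta)$.

Our choice of $s$ allows us to apply Lemma \ref{lem:connect} with $r=s/4$ and $\kappa=\eta^2$. For each $i=(c,c')\in\cC\times\cC$ we get an element $\gamma_i\in\Gamma$ with parameters $(\xi_i,m_i,t_i,\zeta_i)$ such that $\|m_i-\mathrm{Id}\|\leq\eta^2$, $|t_i-\tau|\leq\eta^2$ and
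$$
\xi_i=E_1(x_i,y_i)\ \text{ with }(x_i,y_i)\in c,\qquad\zeta_i=E_2(y_i',x_i')\ \text{ with }(x_i',y_i')\in c'.
$$
The $\gamma_i$ are distinct, because their parameters are. The points $\zeta_i$ lie in $O(\delta^{-2p})=O(\delta^{-d})$ balls of radius $\delta^3$. So Lemma \ref{lem:count}, with $r'=\delta^3$ and $e^\tau=\delta^{-12}$, gives \eqref{eq:spread} for the points $(x_i,y_i)$. By symmetry it also holds for the points $(x_i',y_i')$. Let $\Theta$, $\Theta'$ and $I$ be given by Lemma \ref{lem:match}.

Tilt the two matrices by setting
$$
\tilde E_1(v,w)=E_1(v+\Theta w,\,w),\qquad\tilde E_2(v,w)=E_2(v,\,w+\Theta'v).
$$
Both are $(\eta+\eta^2)$-close, and
$$
\xi_i=\tilde E_1(x_i-\Theta y_i,\ y_i),\qquad\zeta_i=\tilde E_2(y_i',\ x_i'-\Theta'y_i').
$$
For a point of $S_1$ we have $E_1(e^tv,e^{-t}w)=\tilde E_1(e^t\tilde v,e^{-t}w)$ with $\tilde v=v-e^{-2t}\Theta w$. Since $|e^{-2t}\Theta w|=O(\eta^2\delta)$, the vector $\tilde v$ lies in $[-L/2,L/2]^p$. Define the \emph{slab of $S_1$ at $x$} to be the set of points of $S_1$ whose $\tilde v$ lies in the small cube centered at $x$. Define slabs of $S_2$ in the same way, using $\tilde w=w-e^{2t}\Theta'v$. By Lemma \ref{lem:match}, $S_1\cup S_2$ is the union of
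\begin{itemize}
\item for each $i\in I$, the slab of $S_1$ at $x_i-\Theta y_i$ and the slab of $S_2$ at $x_i'-\Theta'y_i'$;
\item $O(\eta N)$ further slabs.
\end{itemize}

Fix $i\in I$. Let $F_i$ agree with $m_i\tilde E_2$ on $V$ and with $\tilde E_1$ on $W$. This matrix is $(\eta+O(\eta^2))$-close, hence $\eta'$-close if $K$ is large. Let $S$ be the $(\eta',\delta')$-tube with matrix $F_i$ and frame
$$
g=g_1u^+(\xi_i)\,a_{t_i/2}.
$$
Note that $\eta'/\delta'=(1+K\eta)\eta\delta^{-7}$. So for large $K$, Lemma \ref{lem:slab} shows that $S$ contains the slab of $S_1$ at $x_i-\Theta y_i$.

On the other hand, the definition of the parameters gives
$$
g\,m_i=\gamma_ig_2\,u^-(\zeta_i)\,a_{-t_i/2}.
$$
The set $S$ is unchanged if we replace its frame by $gm_i$ and its matrix by $m_i^{-1}F_i$. The latter is $2\eta$-close and agrees with $\tilde E_2$ on $V$. By the second part of Lemma \ref{lem:slab}, $S$ contains the $\gamma_i$-translate of the slab of $S_2$ at $x_i'-\Theta'y_i'$. So the image of $S$ in $M$ contains both slabs.

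Finally, each of the further slabs lies in an $(\eta',\delta')$-tube of its own. This is Lemma \ref{lem:slab} with $y=0$, $\sigma=\tau/2$, and $F=E$ equal to $\tilde E_1$ or $\tilde E_2$. In all we have used $(1+O(\eta))N=(1+O(\eta))\delta^{-6d}$ tubes.
\end{proof}

\section{Quantitative density}

Repeated merging produces a cover of $M$ by tubes of small total cross-section.

\begin{theorem}\label{thm:cover}
For every sufficiently large $T$ there are $\eta\leq\eta_*$ and $\delta\geq e^{-T}$ such that $M$ is covered by $O(T^{-1/3}\delta^{-d})$ tubes, each an $(\eta,\delta)$-tube.
\end{theorem}

\begin{proof}
We first check that, for any admissible $\eta$ and $\delta$, the manifold $M$ is covered by $O(\delta^{-d})$ tubes of type $(\eta,\delta)$. A tube with $E=\mathrm{Id}$ contains all points $g[t,Y]$ with $|t|\leq1$ and $|Y|_\infty\leq\delta/e$. Hence there is a constant $c_0>0$ such that the $c_0\delta$-neighborhood of any unit segment lies in an $(\eta,\delta)$-tube. A ball of radius $\frac12$ in $\Hyp^n$ is covered by $O(\delta^{-d})$ such neighborhoods: take unit segments perpendicular to an equatorial disk, centered at the points of a fine enough net. Finitely many such balls cover $M$.

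Now fix an integer $J\geq1$ and a small constant $c>0$. Define
$$
\eta_0=c/J,\qquad\delta_0=\eta_0^B,\qquad\eta_{j+1}=(1+K\eta_j)^2\eta_j,\qquad\delta_{j+1}=(1+K\eta_j)\delta_j^7 .
$$
If $e^{4Kc}\leq2$ and $2c\leq\eta_*$, induction gives $\eta_j\leq2c/J\leq\eta_*$ for $j\leq J$. The $\eta_j$ increase, and $\delta_j^7\leq\delta_{j+1}\leq\delta_j/4$. In particular $\delta_j\leq\eta_j^B$, so Theorem \ref{thm:merge} applies at each step.

Let $N_j$ be the least number of $(\eta_j,\delta_j)$-tubes that cover $M$, and let $\mu_j=N_j\delta_j^d$. We have seen that $\mu_0=O(1)$. Group the tubes of a cover in pairs, repeating one if necessary, and merge each pair. This gives
$$
\mu_{j+1}\leq\tfrac12(1+K\eta_j)^{d+1}\big(\mu_j+\delta_j^d\big).
$$
The product of the factors $(1+K\eta_j)^{d+1}$ over $j<J$ is bounded, and $\delta_j\leq4^{-j}$. Therefore
$$
\mu_J=O(2^{-J}),\qquad\log(1/\delta_J)\leq7^JB\log(J/c).
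$$
Given $T$, take the largest $J$ with $7^JB\log(J/c)\leq T$. Then $\delta_J\geq e^{-T}$ and $T=O(8^J)$, so $\mu_J=O(T^{-1/3})$.
\end{proof}

Next we fill a tube with geodesic segments. One set of segments has to work for all the shapes taken by the cross-section.

\begin{lemma}\label{lem:sample}
If $\eps\leq\delta^2$, then every $(\eta,\delta)$-tube lies in the $O(\eps)$-neighborhood of $O((\delta/\eps)^d)$ geodesic segments, each of length $O(\log(1/\delta))$.
\end{lemma}

\begin{proof}
The lattice $\{(a+b\sqrt2,\,a-b\sqrt2):a,b\in\Z\}$ is invariant under $\mathrm{diag}(u,u^{-1})$ for $u=3+2\sqrt2$. So its images under all the matrices $\mathrm{diag}(e^t,e^{-t})$ have uniformly bounded covering radius. Let $\Lambda\subset V\oplus W$ be the product of $p$ copies of this lattice, one in each coordinate plane $(v_k,w_k)$.

For each of the $O((\delta/\eps)^d)$ points $(\bar v,\bar w)\in\eps\Lambda\cap[-2\delta,2\delta]^d$, take the geodesic segment
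$$
t\mapsto g\big[t,E(e^t\bar v,e^{-t}\bar w)\big],\qquad e^{|t|}\leq\eta/\delta,
$$
where $g$ and $E$ are the frame and matrix of the tube. Its length is $O(\log(1/\delta))$.

Consider the point of the tube given by $(v,w,t)$. There is $(\bar v,\bar w)\in\eps\Lambda$ such that $e^t|v-\bar v|$ and $e^{-t}|w-\bar w|$ are $O(\eps)$. Then $|v-\bar v|$ and $|w-\bar w|$ are $O(\eps\eta/\delta)=O(\eta\delta)$, so $(\bar v,\bar w)\in[-2\delta,2\delta]^d$. At time $t$ the corresponding segment is within $O(\eps)$ of the given point.
\end{proof}

The last ingredient is the analogue in higher dimensions of \cite[Theorem 2.4]{BPS}.

\begin{lemma}\label{lem:close}
There is a constant $K_M$ with the following property. Given geodesic segments $c_1,\dots,c_k$ in $M$ and numbers $\eps_1,\dots,\eps_k\in(0,\frac12]$, put
$$
L_j=\sum_{i\leq j}\Big(\ell(c_i)+2\log\frac1{\eps_i}+K_M\Big).
$$
Then there is a closed geodesic $\gamma$ of length at most $L_k$, parametrized by arc length, such that each $c_j$ lies in the $\eps_j$-neighborhood of $\gamma([0,L_j])$.
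\end{lemma}

\begin{proof}
Extend each $c_i$ by $\log(1/\eps_i)+C$ at both ends, where $C$ is a large constant. The geodesic flow of $M$ is a mixing Anosov flow, so it has Bowen's specification property \cite{Bowen}: for every $r>0$, any finite list of orbit segments is followed in order, within distance $r$, by one periodic orbit whose transition times are bounded in terms of $r$ and $M$.

Apply this to the extended segments, with $r<1$ smaller than the injectivity radius. A lift of each extended segment then has its endpoints within distance $1$ of those of a lift of the corresponding arc of $\gamma$. When two segments in $\Hyp^n$ have endpoints within distance $1$, a point of one at distance at least $R$ from its endpoints is within $O(e^{-R})$ of the other. For large $C$, this puts $c_i$ within $\eps_i$ of that arc.
\end{proof}

\begin{thmmain}
Let $M$ be a closed hyperbolic manifold of odd dimension $n\geq 3$. There is a constant $C_M$ such that, for every $0<\eps\leq\frac12$, some $\eps$-dense closed geodesic $\gamma_\eps$ of $M$ satisfies
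$$
\ell(\gamma_\eps)\leq C_M\,\frac{1}{\eps^{\,n-1}}\left(\log\frac1\eps\right)^{2/3}.
$$
\end{thmmain}

\begin{proof}
We may assume that $\eps$ is small. Let $\eps'$ be a small constant multiple of $\eps$, and apply Theorem \ref{thm:cover} with $T=\frac12\log(1/\eps')$. The resulting $\delta$ satisfies $\eps'\leq\delta^2$, so we can apply Lemma \ref{lem:sample} with $\eps'$ to each tube of the cover. We obtain an $\frac\eps2$-dense family $\mathcal F_\eps$ of
$$
O\big(T^{-1/3}\delta^{-d}\cdot(\delta/\eps)^d\big)=O\Big(\eps^{-d}\big(\log\tfrac1\eps\big)^{-1/3}\Big)
$$
segments, each of length $O(\log(1/\eps))$. Lemma \ref{lem:close}, with all $\eps_i=\eps/2$, turns this family into an $\eps$-dense closed geodesic, at a cost of $O(\log(1/\eps))$ per segment. Since $d=n-1$, this is the stated bound.
\end{proof}

\begin{corray}
For $M$ as above, there are a constant $C_M$ and a geodesic ray whose initial arc of length $L$ is $\eps(L)$-dense for every $L\geq2$, where
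$$
\eps(L)=C_M\left(\frac{(\log L)^{2/3}}{L}\right)^{1/(n-1)}.
$$
\end{corray}

\begin{proof}
Fix $k_0$ large. List the segments of the families $\mathcal F_{2^{-j}}$ in order of increasing $j\geq k_0$, and assign the tolerance $2^{-j-1}$ to those of $\mathcal F_{2^{-j}}$. Apply Lemma \ref{lem:close} to the families with $j\leq k$. This gives a geodesic $\gamma_k$ whose initial arc of length $C2^{jd}j^{2/3}$ is $2^{-j}$-dense for all $k_0\leq j\leq k$, with $C$ independent of $j$ and $k$.

A subsequence of the initial tangent vectors converges, and the limiting ray has this property for every $j\geq k_0$. For large $L$, take the largest $j$ with $C2^{jd}j^{2/3}\leq L$. Bounded values of $L$ are handled by increasing $C_M$.
\end{proof}

\begin{remark}\label{rem:even}
In a smooth $d$-parameter family of geodesics of $\Hyp^{d+1}$, the normal Jacobi fields have the form $e^tv+e^{-t}w$ in a parallel frame. The transverse Jacobian is therefore a linear combination of the functions $e^{(2j-d)t}$, $0\leq j\leq d$. It can be a nonzero constant only if $d$ is even. If $d$ is odd, as it is for surfaces, the integral of its absolute value over any interval is at most a fixed multiple of its maximum on that interval. The family then sweeps out volume efficiently only for a bounded time, and there is no analogue of the tubes used here.
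\end{remark}

\end{document}
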